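\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dV}{d^{\scriptscriptstyle V}}
\newcommand{\dH}{d^{\scriptscriptstyle H}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Eliminating the multiplier from the inverse problem for Lagrangian systems with non-conservative forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} Mestdag, Sarlet and Crampin characterized the second-order systems which can be written as Lagrange equations with a dissipation function by the existence of a suitable multiplier matrix. We ask whether the multiplier can be eliminated in its turn. We show that every smooth system with two degrees of freedom has such a representation locally, and we determine in all dimensions the smooth systems for which the multiplier can be prescribed freely at each point. For analytic systems there is a criterion of finite order. For smooth systems with $n\ge3$ degrees of freedom there is none, even of infinite order. For $n\ge6$ we construct a system which satisfies all integrability conditions at every point and has a multiplier on no open set. For $n\ge17$ the same happens in the gyroscopic and in the classical inverse problem.}
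\end{quote}

\section{Introduction}

A system of $n$ second-order ordinary differential equations
\begin{equation}
\ddot q^i=f^i(q,\dot q) \label{normal}
\end{equation}
is called \emph{variational} if it is equivalent to the Euler-Lagrange equations of a regular function $L$. When non-conservative forces are admitted, one asks instead that it be equivalent to
\begin{equation}
\frac{d}{dt}\left(\fpd{L}{\dot q^i}\right)-\fpd{L}{q^i}=\fpd{D}{\dot q^i}+\omega_{ki}(q)\dot q^k,\qquad \omega_{ki}=-\omega_{ik}. \label{forced}
\end{equation}
The system is \emph{dissipative} if this can be achieved with $\omega=0$, and \emph{gyroscopic} if it can be achieved with $D=0$. In all cases the non-singular Hessian $g$ of $L$ with respect to the velocities is called the \emph{multiplier}. No condition is imposed on the sign or the form of $D$. Our considerations are local, and functions are of class $C^\infty$ unless we say otherwise.

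Mestdag, Sarlet and Crampin \cite{MSC} proved that $D$ can be eliminated from the dissipative problem: their Theorem~3 gives necessary and sufficient conditions on $g$ alone (see also \cite{CMS}, and \cite{PMM} for a recent application). These conditions form an overdetermined system of partial differential equations, so it remains to decide for which $f^i$ they can be solved. One would like to eliminate $g$ as well, as Douglas \cite{Douglas} did for the variational problem with $n=2$. The best answer one could hope for is the following.
\begin{quote}
$(*)$ A system is locally dissipative as soon as the conditions on the multiplier, differentiated to any order, have a non-singular solution at each point.
\end{quote}

The closest earlier result is due to Bucataru and Constantinescu \cite{BC}. They proved that the equations of the problem are formally integrable when a certain curvature condition holds identically, and deduced that systems with $n=2$ are dissipative. Formal integrability yields solutions through the Cartan-K\"ahler theorem, which requires analytic data. The same theorem underlies much of the work on the variational problem and on projective metrizability; see for example \cite{AT,BM,DP}. To our knowledge it has not been shown before that the restriction to analytic data is essential in the inverse problem.

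We will prove that $(*)$ holds for all smooth systems if and only if $n\le2$. After fixing notation in Section~2, we show in Section~3 that every smooth system with $n\le2$ is dissipative, and we characterize for all $n$ the smooth systems whose multiplier can be chosen freely at each point. In Section~4 we use classical elimination theory to obtain, for analytic systems, a necessary and sufficient condition of finite order on the $f^i$ only, valid outside an analytic subset. Section~5 contains the counterexamples. For every $n\ge3$, statement $(*)$ fails along a hypersurface. For $n\ge6$ it fails on every open set, because the conditions on the multiplier conceal Lewy's unsolvable equation \cite{Lewy}. For $n\ge17$ a single system has this property for the variational, gyroscopic and dissipative problems at once. The questions we leave open are listed in Section~6.

\section{Basic set-up}

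We use the calculus along the projection $\tau:TQ\to Q$, as in \cite{MSC}. In coordinates $(q,v)$, the system (\ref{normal}) is the vector field $\Gamma=v^i\partial/\partial q^i+f^i\partial/\partial v^i$. Put
\[
V_i=\fpd{}{v^i},\qquad H_i=\fpd{}{q^i}-\Gamma^j_iV_j,\qquad \Gamma^j_i=-\tfrac12V_i(f^j).
\]
Then $[H_i,V_j]=[H_j,V_i]$ and $[H_i,H_j]=R^k_{ij}V_k$, where $R$ is the curvature. A form along $\tau$ is a form in the $dq^i$ with coefficients depending on $(q,v)$. On such forms, with $V_i$ and $H_i$ acting on the coefficients, we have the derivations $\dV=dq^i\wedge V_i$ and $\dH=dq^i\wedge H_i$. Writing $R^k=\frac12R^k_{ij}\,dq^i\wedge dq^j$, they satisfy
\begin{equation}
\dV\dV=0,\quad \dV\dH=-\dH\dV,\quad \dH\dH=R^k\wedge V_k,\quad R^k=\tfrac12\dH\dV f^k. \label{rules}
\end{equation}
For a symmetric tensor $g$ along $\tau$ we put $g_k=g_{kl}\,dq^l$. Theorem~3 of \cite{MSC} states that $\Gamma$ is locally dissipative if and only if there is a non-singular symmetric $g$ with
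\begin{align}
V_k(g_{ij})-V_j(g_{ik})&=0, \label{C1}\\
H_i(g_{jk})-H_j(g_{ik})+g_{il}V_k(\Gamma^l_j)-g_{jl}V_k(\Gamma^l_i)&=0, \label{C2}\\
g_k\wedge R^k&=0. \label{C3}
\end{align}
We refer to (\ref{C3}) as the curvature condition. The next lemma is essentially contained in \cite{MSC}.

\begin{lem}\label{basic}
A regular $L$ occurs locally in a dissipative representation of $\Gamma$ if and only if $\dH\dV L=0$. For the multiplier of any representation (\ref{forced}), the 3-form $g_k\wedge R^k$ is independent of the velocities, and it vanishes if $\omega=0$.
\end{lem}

\begin{proof}
Substituting $f$ for $\ddot q$ turns (\ref{forced}) into
\[
\dV(\Gamma L)-2\dH L=\dV D+\omega_{ki}v^kdq^i .
\]
Applying $\dV$ gives $\dH\dV L=\omega$, where $\omega=\frac12\omega_{ki}\,dq^k\wedge dq^i$. Applying $\dH$ to this gives $g_k\wedge R^k=d\omega$. Conversely, if $\dH\dV L=0$ then $\dH L=\dV G$ locally, and $D=\Gamma L-2G$ has the required property.
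\end{proof}

\section{Systems for which the curvature condition is void}

We need an algebraic lemma and an analytic one.

\begin{lem}\label{algebra}
At a given point, (\ref{C3}) holds for all symmetric $g$ if and only if $R^k=\alpha\wedge dq^k$ for some covector $\alpha$. For $n\le2$ this is always the case.
\end{lem}

\begin{proof}
Sufficiency follows from $g_k\wedge dq^k=0$, and the case $n\le2$ is immediate. Let $n\ge3$ and take $g=\sigma\otimes\sigma$. Then (\ref{C3}) says that $\sigma(R(X,Y))=0$ whenever $\sigma(X)=\sigma(Y)=0$. So $R(X,Y)$ lies in the span of $X$ and $Y$. For $X\ne0$, the map induced by $R(X,\cdot)$ on the quotient by $X$ therefore preserves every line. It is thus multiplication by $\alpha(X)=\operatorname{tr}R(X,\cdot)/(n-1)$. By skew-symmetry, $R(X,Y)=\alpha(X)Y-\alpha(Y)X$.
\end{proof}

\begin{lem}\label{jets}
Let $n=2$ and $P=H_1V_2-H_2V_1$. Every 2-jet at a point $m$ which is annihilated by $P$ at $m$ is the 2-jet of a smooth solution of $PL=0$ near $m$.
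\end{lem}

\begin{proof}
Work in a coordinate neighbourhood $X$ of $m$. If $(\xi,\eta)$ is dual to $(q,v)$, the principal symbol of $P$ is, up to sign, of the form $\xi_1\eta_2-\xi_2\eta_1+a^{jk}(q,v)\eta_j\eta_k$. This is a real non-degenerate quadratic form. The bicharacteristics are thus null geodesics of a pseudo-Riemannian metric, and no complete one stays in a sufficiently small closed ball $K$.

For such $K$, the Duistermaat-H\"ormander theorem \cite[Theorem 26.1.7]{Hor} says the following. The space $N(K)$ of distributions $\nu$ supported in $K$ with $P^t\nu=0$ is finite-dimensional and consists of smooth functions. Moreover, for each $h\in C^\infty(X)$ orthogonal to $N(K)$ there is a $u\in C^\infty(X)$ with $Pu=h$ near $K$. As $K$ shrinks to $m$, the spaces $N(K)$ decrease and have zero intersection. Hence $N(K_0)=0$ for some ball $K_0$ centred at $m$.

Let $\mu$ be a linear functional on 2-jets at $m$ which vanishes on the jets of all local solutions. It suffices to show that $\mu$ is a multiple of $u\mapsto(Pu)(m)$. For an open ball $B\subset K_0$ centred at $m$ and $h\in C^\infty(X)$, put $\nu_B(h)=\mu(u)$, where $u\in C^\infty(B)$ is any solution of $Pu=h$ on $B$. This is well defined. It is continuous in $h$, by the open mapping theorem applied to the projection of the Fr\'echet space of such pairs $(u,h)$ onto $C^\infty(X)$. So $\nu_B$ is a distribution supported in $\bar B$, and $P^t\nu_B=\mu$.

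Since $N(K_0)=0$, the distribution $\nu_B$ does not depend on $B$, and so is supported at $m$. If it is non-zero and of order $k$, then $P^t\nu_B$ has order exactly $k+2$. Hence $k=0$, as required.
\end{proof}

\begin{thm}\label{free}
For a smooth system on an open set $U\subset TQ$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each $m\in U$ and each non-singular symmetric matrix $g_0$, there is a dissipative representation near $m$ whose multiplier equals $g_0$ at $m$.
\item[(ii)] The curvature satisfies $R^k=\alpha\wedge dq^k$ for some 1-form $\alpha$ along $\tau$.
\end{enumerate}
In particular, every smooth system with $n\le2$ is locally dissipative, with a multiplier of any prescribed signature.
\end{thm}

\begin{proof}
Non-singular matrices span the space of symmetric matrices, so (i) implies (ii) by Lemmas~\ref{basic} and~\ref{algebra}. For the converse we must solve $\dH\dV L=0$ with Hessian $g_0$ at $m$. For $n=1$ there is no condition. For $n=2$ the equation is $PL=0$. Given $g_0$, we can satisfy it at $m$ by the choice of $\partial^2L/\partial q^1\partial v^2$, and Lemma~\ref{jets} applies.

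Let $n\ge3$. From (\ref{rules}) we get $\dV R^k=0$ and
\[
\dH R^k=\tfrac12\,\alpha\wedge dq^l\wedge V_lV_j(f^k)\,dq^j=0.
\]
So $\dV\alpha\wedge dq^k=\dH\alpha\wedge dq^k=0$ for all $k$. Since $n\ge3$, it follows that $\dV\alpha=\dH\alpha=0$. On $U\times\R$, with extra coordinate $\lambda$, consider the vector fields
\[
K_i=H_i-\lambda V_i+\alpha_i\fpd{}{\lambda}.
\]
We have $[H_i,H_j]=\alpha_iV_j-\alpha_jV_i$ and $[H_i,V_j]=[H_j,V_i]$. Together with $\dV\alpha=\dH\alpha=0$, this gives $[K_i,K_j]=0$.

Let $m=(q_0,v_0)$, and transport the submanifold $\{q=q_0,\ \lambda=\frac12g_0(v,v)\}$ by the flows of the $K_i$. Near $m$ the result is the graph of a function $\lambda=L(q,v)$ with Hessian $g_0$ at $m$. The $K_i$ are tangent to this graph, which means that
\begin{equation}
\dH L=L\,\dV L+\alpha. \label{funk}
\end{equation}
The right-hand side is $\dV$-closed, so $\dH\dV L=0$.
\end{proof}

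For $n\ge3$ the Lagrangian is thus obtained by integrating ordinary differential equations. If $\alpha=\dV a$, one may take $D=\Gamma L-L^2-2a$. The idea behind (\ref{funk}) is borrowed from spray geometry, where equations of this type define Funk functions and the projective changes which flatten an isotropic spray \cite{Shen,Crampin}.

\section{Reduction to conditions on the system only}

Fix a point $m$ and an integer $k$. The equations (\ref{C1})--(\ref{C3}), together with their partial derivatives of order at most $k$, form a linear algebraic system for the values at $m$ of $g$ and its derivatives. Let $W_k(m)$ be the space of matrices $g(m)$ which occur in its solutions. It is computed by linear algebra from the $(k+2)$-jet of $f$ at $m$. The hypothesis of $(*)$ is that every $W_k(m)$ contains a non-singular matrix.

We show that for analytic systems a single value of $k$ suffices. The method is that of differential elimination \cite{Seid}, with the ultraproduct argument for uniform bounds used in \cite{DS}.

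Let $\K$ be a field of characteristic zero with $2n$ commuting derivations, and let $f^i\in\K$. The left-hand sides of (\ref{C1})--(\ref{C3}) generate a left module $M$ over the ring of differential operators with coefficients in $\K$. Let $M_k$ be the $\K$-span of their derivatives of order at most $k$. We rank the derivatives of the $g_{ij}$ by total order, then lexicographically, and then by the index $ij$.

\begin{lem}\label{bound}
There is an integer $N$, depending on $n$ only, such that the reduced Gr\"obner basis of $M$ is always contained in $M_N$.
\end{lem}

\begin{proof}
Otherwise, choose for each $k$ a pair $(\K_k,f_k)$ whose basis is not contained in $M_k$, and form a non-principal ultraproduct. Over this field the module has a finite reduced Gr\"obner basis $G$, contained in some $M_l$. The statements that $G\subset M_l$, that the generators reduce to zero modulo $G$, and that $G$ satisfies Buchberger's criterion amount to finitely many differential-polynomial identities among finitely many field elements. They therefore hold in $\K_k$ for infinitely many $k$. For $k\ge l$ this is a contradiction.
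\end{proof}

\begin{thm}\label{analytic}
Let $N=N(n)$ be as above. For an analytic system on a connected open set $U\subset\R^{2n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $W_N(m)$ contains a non-singular matrix for all $m$ in some non-empty open set.
\item[(ii)] The system is dissipative on some non-empty open set.
\item[(iii)] The system is dissipative near every point outside the zero set of some non-zero analytic function on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). Let $\K$ be the field of quotients of analytic functions on $U$, and let $G$ be the reduced Gr\"obner basis of $M$. Outside the zero set of the finitely many denominators involved, $G$ is a passive orthonomic system with analytic coefficients, equivalent to (\ref{C1})--(\ref{C3}).

Let $W(m)$ be the space of matrices annihilated at $m$ by the members of $G$ of order zero. Lemma~\ref{bound} gives $W_N(m)\subset W(m)$. By (i), the determinant restricted to $W$ is a non-zero polynomial with coefficients in $\K$. After enlarging the exceptional set, every $W(m)$ therefore contains a non-singular matrix.

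By Riquier's theorem \cite{Riq}, a passive orthonomic analytic system, ranked as above, has a local analytic solution for which finitely many parametric derivatives take arbitrary values and the others vanish at the given point. So every element of $W(m)$ is the value of a solution $g$. Now (iii) follows from \cite[Theorem 3]{MSC}.
\end{proof}

In contrast with Theorem~\ref{free}, for $n\ge3$ the criterion is almost never met.

\begin{prop}
For $n\ge3$, the smooth systems on $T\R^n$ which admit a representation (\ref{forced}) on no open set contain an open dense set for the Whitney topology.
\end{prop}

\begin{proof}
In (\ref{forced}), the $k$-jet of $f$ is a rational function of the point and of the $(k+2)$-jets of $L$, $D$ and $\omega$. The jets so obtained form a semi-algebraic set of dimension at most $(2+o(1))k^{2n}/(2n)!$, in a jet space of dimension $(n+o(1))k^{2n}/(2n)!$. For large $k$ its closure has codimension greater than $2n$. Thom's transversality theorem gives the result.
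\end{proof}

\section{Smooth systems without a multiplier}

We say that a system is \emph{dissipative to all orders} at $m$ if, for every $k$, its $k$-jet at $m$ is that of a system which is dissipative near $m$. \emph{Variational to all orders} is defined in the same way. A system which is dissipative to all orders at $m$ satisfies there every necessary condition that can be expressed through a finite jet of $f$. In particular, all the $W_k(m)$ contain non-singular matrices.

Our examples have coordinates $x$ and $y$, and sometimes $\xi$, and we write $p=\dot x$. Their Lagrangians have Hessians of the form
\begin{equation}
\begin{pmatrix}E+CI&F^T\\F&0\end{pmatrix}, \label{block}
\end{equation}
where the zero block belongs to $\dot y$. Such a matrix is non-singular if the rows of $F$ are independent and the constant $C$ is large.

\begin{lem}\label{family}
The system
\begin{equation}
\ddot x=0,\qquad \ddot\xi=0,\qquad \ddot y_\alpha=\sum_j\chi_j(\xi_j)\,\dot\xi_j^2\,B_j^\alpha(p) \label{fam}
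\end{equation}
has curvature $R^\alpha=\frac12\sum_j\chi_j'(\xi_j)\,\dot\xi_j^2\,d\xi_j\wedge\dV B_j^\alpha$, the other components being zero. It is variational near every point if there are functions $u_\alpha(p)$ with independent differentials such that $\sum_\alpha du_\alpha\wedge dB_j^\alpha=0$ for each $j$.
\end{lem}

\begin{proof}
The curvature follows from (\ref{rules}). Choose $\phi_j(p)$ with $d\phi_j=\sum_\alpha B_j^\alpha du_\alpha$, and $\psi_j$ with $\psi_j'=\chi_j$. Put
\[
L=\sum_\alpha u_\alpha\dot y_\alpha-\sum_j\psi_j(\xi_j)\,\dot\xi_j\,\phi_j+\tfrac12C\big(|p|^2+|\dot\xi|^2\big).
\]
Along solutions of (\ref{fam}), $p$ and $\dot\xi$ are constant. So the Euler-Lagrange expressions for $y$ and $\xi$ vanish, and those for $x$ are the components of $\sum_\alpha\ddot y_\alpha\,du_\alpha-\sum_j\chi_j\dot\xi_j^2\,d\phi_j=0$. The Hessian is of type (\ref{block}).
\end{proof}

\begin{thm}\label{three}
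For every $n\ge3$ there is a smooth system on $T\R^n$ which is variational to all orders at every point, but has no representation (\ref{forced}) near any point of a certain hypersurface.
\end{thm}

\begin{proof}
Use coordinates $(\xi,x)\in\R\times\R^{n-1}$. Let $S$ consist of the standard basis vectors of $\R^{n-1}$ and their pairwise sums. For each $e\in S$ choose a covector $\mu_e\ne0$ with $\mu_e(e)=0$. Let $(e_k,b_k)$ be a sequence in which each pair $(e,b)$, with $e\in S$ and $b(s)=s$ or $b(s)=\exp s$, occurs infinitely often. Choose non-zero functions $\chi_k$ supported in $(2^{-k-1},2^{-k})$, with $C^k$ norm at most $2^{-k}$. Consider the system
\[
\ddot\xi=0,\qquad \ddot x=\sum_k\chi_k(\xi)\,\dot\xi^2\,b_k(\mu_{e_k}(\dot x))\,e_k .
\]
It is smooth, and on $\xi=0$ it has the Taylor series of the free particle. Near any other point at most one term is present. In linear coordinates with $e_k=\partial/\partial y$ and $\mu_{e_k}=dx_1$, Lemma~\ref{family} applies with $u=p_1$. So the system is variational to all orders everywhere.

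Suppose that $g$ is the multiplier of a representation (\ref{forced}) near a point with $\xi=0$. Where $\chi_k'(\xi)\ne0$, the $dy\wedge d\xi\wedge dx_1$ component of the 3-form in Lemma~\ref{basic} shows that
\[
\dot\xi^2\,b_k'(\mu_{e_k}(\dot x))\,g(e_k,e_k)
\]
is independent of the velocities. Let $k\to\infty$ with $(e_k,b_k)$ fixed. We find that on $\xi=0$ both $\dot\xi^2g(e,e)$ and $\dot\xi^2\exp(\mu_e(\dot x))\,g(e,e)$ are independent of the velocities. Hence $g(e,e)=0$ there, for all $e\in S$. So $g$ vanishes on a hyperplane and has rank at most $2<n$, a contradiction.
\end{proof}

This example is variational on a dense open set, so it leaves room for a generic version of $(*)$, like the one in Theorem~\ref{analytic}. To exclude that as well we need two lemmas on Lewy's operator. On $\R^3$, with coordinates $p_a$ and $\partial_a=\partial/\partial p_a$, put
\[
z=p_1+ip_2,\qquad w=p_3+i\varrho,\qquad Z=\fpd{}{\bar z}-i\fpd{\varrho}{\bar z}\,\partial_3,
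\]
where $\varrho$ is either $|z|^2$ or $p_1^2$. Then $Zz=Zw=0$, $Zp_1=\frac12$, and $Z$ commutes with $\partial_3$.

\begin{lem}\label{poly}
For every polynomial $h(p)$ there are complex polynomials $A$, $A'$ with $dh\wedge dp_1=dA\wedge dz+dA'\wedge dw$.
\end{lem}

\begin{proof}
By induction on the degree in $p_3$, there is a polynomial $\phi$ with $Z\phi=h/2$. The form $h\,dp_1-d\phi$ annihilates $Z$, so it equals $A\,dz+A'dw$. Take the exterior derivative.
\end{proof}

The second lemma is a variant of Lewy's theorem with an unknown coefficient. Its proof combines Lewy's category argument \cite{Lewy} with H\"ormander's peak functions \cite[Chapter 26]{Hor}.

\begin{lem}\label{lewy}
For either choice of $\varrho$ there is a real $h\in C^\infty(\R^3)$ with the following property. If $\phi$ and $c$ are smooth complex functions on an open set, with $\partial_3c=0$ and $Z\phi=c\,\partial_3^3h$, then $c=0$. In particular, $\partial_3^3h$ vanishes on no open set.
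\end{lem}

\begin{proof}
It suffices to find $\eta=\partial_3^3h$. Let $B$ be a ball with rational radius and rational centre $p^0$, and let $l$ be a positive integer. Let $E_{B,l}$ be the set of real $\eta\in C^\infty(\R^3)$ for which $Z\phi=c\eta$ holds weakly in $B$ for some $\phi$ and $c$ such that
\begin{itemize}
\item $\phi$ and $c$ are bounded by $l$ and have Lipschitz constant at most $l$;
\item $c$ is independent of $p_3$ and $|c(p^0)|\ge1/l$.
\end{itemize}
This set is closed, by the Arzel\`a-Ascoli theorem. By Baire's theorem it is enough to show that its interior is empty. Suppose it is not. Then some polynomial $\eta_0$ is an interior point.

Write $\varrho=\re\pi(z)+a|z-z^0|^2$, with $a>0$ and $\pi$ a polynomial in $z$. For a suitable real constant $\sigma_0$,
\[
W:=w-i\pi(z)-\sigma_0=\sigma+ia|z-z^0|^2,
\]
where $\sigma$ is real, $\sigma(p^0)=0$ and $\partial_3\sigma=1$. Put $\Psi=W+iW^2$. Then $Z\Psi=0$ and
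\[
\im\Psi=\sigma^2+a|z-z^0|^2-a^2|z-z^0|^4 .
\]
Take a cut-off function $\chi\ge0$, equal to $1$ near $p^0$, with support in $B$ so small that on it $\im\Psi\ge\delta|p-p^0|^2$ for some $\delta>0$, and $\re\partial_3\Psi\ge\frac12$. Put $v_t=\chi e^{it\Psi}$. As $t\to\infty$, $Zv_t$ is exponentially small. Hence so is
\begin{equation}
\int c\,\eta\,v_t=-\int\phi\,Zv_t, \label{small}
\end{equation}
uniformly for $\eta\in E_{B,l}$ and the corresponding $\phi$ and $c$.

For a sufficiently large fixed $r$, the function $\eta=\eta_0+2t^{-r}\cos(t\re\Psi)$ belongs to $E_{B,l}$ for all large $t$. The left-hand side of (\ref{small}) is then
\[
\int c\,\eta_0\,\chi e^{it\Psi}+t^{-r}\int c\,\chi e^{it(\Psi+\re\Psi)}+t^{-r}\int c\,\chi e^{-t\im\Psi}.
\]
Since $c$ is independent of $p_3$, repeated integration by parts in $p_3$ shows that the first two terms decay faster than any power of $t$, uniformly in $c$. The last integral equals $C\,c(p^0)\,t^{-3/2}+O(t^{-2})$, uniformly in $c$, with $C>0$. So the sum is not exponentially small, a contradiction.

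For the last statement of the lemma, take $\phi=0$ and $c=1$.
\end{proof}

\begin{thm}\label{six}
For every $n\ge6$ there is a smooth system on $T\R^n$ which is dissipative to all orders at every point, but is dissipative on no non-empty open set.
\end{thm}

\begin{proof}
Let $x\in\R^{n-3}$, $y\in\R^3$, $\zeta=x_1+ix_2$ and $\varrho=|z|^2$, so that $z=\dot\zeta$ and $Z=\partial_{\bar z}-iz\partial_3$. For a real function $h(p_1,p_2,p_3)$ consider
\begin{equation}
\ddot x=0,\qquad \ddot y_1-i\ddot y_2=\zeta^2w,\qquad \ddot y_3=\re(\zeta^2)\,h+y_1p_1. \label{sys6}
\end{equation}

Suppose first that $h$ is a polynomial, and take $A$, $A'$ from Lemma~\ref{poly}. Put $u_1+iu_2=A'$, $u_3=p_1$ and
\[
L=\sum_\alpha u_\alpha\dot y_\alpha+\tfrac16\re(\zeta^3A)+\tfrac12C|p|^2 .
\]
Since $\dH\dot y_\alpha=\frac12\dV f^\alpha$, we find
\[
2\,\dH\dV L=\re\big(\zeta^2(\dV w\wedge\dV A'+\dV h\wedge dx_1+d\zeta\wedge\dV A)\big)=0 .
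\]
We may replace $(A,A')$ by $(A+\lambda bw,\ A'+\lambda(w+bz))$, for real constants $\lambda$ and $b$. At a given point, choose $b$ with $2p_2+b\ne0$. Then the $du_\alpha$ are independent for large $\lambda$, and the Hessian is of type (\ref{block}). So (\ref{sys6}) is dissipative near every point. Replacing a smooth $h$ by its Taylor polynomials, we see that (\ref{sys6}) is dissipative to all orders for every $h$.

Now take $h$ from Lemma~\ref{lewy}, and suppose that a regular $L$ satisfies $\dH\dV L=0$ on a box. We may assume that $x_2\ne0$ there. Greek indices will refer to $y$. Put $u_\alpha=\partial L/\partial\dot y_\alpha$, so that $g_\alpha=\dV u_\alpha$. By (\ref{rules}), the non-zero components of the curvature are given by
\[
R^1-iR^2=\zeta\,d\zeta\wedge\dV w,\qquad R^3=\re(\zeta\,d\zeta)\wedge\dV h+\tfrac12\,dy_1\wedge dx_1 .
\]
Note that $R^1$ and $R^2$ are independent, and that $R^1\wedge dx_1=-x_2\,dx_1\wedge dx_2\wedge dx_3\ne0$.

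We expand the curvature condition $\sum_\alpha g_\alpha\wedge R^\alpha=0$. The terms with two factors $dy$ give $g_{32}=g_{33}=0$. The terms with the single factor $dy_\beta$, for $\beta=2,3$, then give $g_{1\beta}R^1+g_{2\beta}R^2=0$. So all $g_{\alpha\beta}$ vanish, except possibly $g_{11}$. The terms with the single factor $dy_1$ give $g_{11}R^1=\frac12g_3\wedge dx_1$. Taking the product with $dx_1$, we find $g_{11}=0$, and hence
\[
g_3=\kappa\,dx_1 .
\]
Here $\kappa$ is nowhere zero, because $g$ is non-singular. Put $u=u_1+iu_2$ and $K=x_2\kappa$. The coefficient of $dx_1\wedge dx_2\wedge dx_3$ now gives
\begin{equation}
i\zeta Zu-i\bar\zeta\,\bar Z\bar u=K\,\partial_3h. \label{real}
\end{equation}

This is only one real equation, and we must extract a complex one from it. Since $g_{\alpha\beta}=0$, the $dx_a\wedge dy_\alpha$ component of $\dH\dV L=0$ reads
\[
\fpd{u_\alpha}{x_a}=\fpd{}{p_a}\left(\fpd{L}{y_\alpha}\right).
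\]
Therefore $\partial^2u_\alpha/\partial x_a\partial p_b$ is symmetric in $a$ and $b$. This has two consequences. First, $\partial_3u_3=0$ implies that $\kappa=\partial_1u_3$, and hence $K$, is independent of both $p_3$ and $x_3$. Secondly, $u$ and $\bar u$ are annihilated by
\[
J=\partial_\zeta\partial_3-\partial_z\partial_{x_3}.
\]
The operator $J$ commutes with $\bar\zeta$ and $\bar Z$, while $[J,\zeta]=\partial_3$ and $[J,Z]=i\,\partial_3\partial_{x_3}$. Put $\phi=\partial_3^2u$ and $\eta=\partial_3^3h$. Applying $\partial_3J$ and $J^2$ to (\ref{real}) gives, respectively,
\[
iZ\phi-\zeta\,\partial_{x_3}\phi=K_\zeta\,\eta,\qquad -2\,\partial_{x_3}\phi=K_{\zeta\zeta}\,\eta .
\]
Hence
\[
iZ\phi=\big(K_\zeta-\tfrac12\zeta K_{\zeta\zeta}\big)\,\eta .
\]
Freeze all variables other than $p_1,p_2,p_3$. Lemma~\ref{lewy} shows that the coefficient of $\eta$ vanishes, so that $Z\phi=0$. Applying $\partial_3^2$ to (\ref{real}) now gives $K\eta=0$. Thus $\eta$ vanishes on an open set, contrary to Lemma~\ref{lewy}.
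\end{proof}

With more degrees of freedom, one example serves for all three inverse problems.

\begin{thm}\label{seventeen}
For every $n\ge17$ there is a smooth system on $T\R^n$ which is variational to all orders at every point, but has a representation (\ref{forced}) on no non-empty open set. In particular, it is nowhere variational, nowhere gyroscopic and nowhere dissipative.
\end{thm}

\begin{proof}
Let $x\in\R^{n-10}$, $\xi\in\R^3$ and $y\in\R^7$. Take $\varrho=p_1^2$, and put $s=p_4+ip_5$ and $s'=p_6+ip_7$. For a real function $h(p_1,p_2,p_3)$, define $\R^7$-valued functions $B_1,B_2,B_3$ of $p$ by requiring that, for all $\gamma\in\R^7$,
\begin{align*}
\gamma\cdot(B_1+iB_2)&=\gamma_1(s+2ip_1s'+h)+i\gamma_2s+\gamma_3s'+(\gamma_4+i\gamma_5)z+(\gamma_6+i\gamma_7)w,\\
\gamma\cdot B_3&=\gamma_1p_1 .
\end{align*}
Consider the system (\ref{fam}) with $\chi_j=2\xi_j$.

If $h$ is a polynomial, take $A$, $A'$ from Lemma~\ref{poly} and put
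\[
u_a=p_a\quad(a=1,2,3),\qquad u_4+iu_5=s+A,\qquad u_6+iu_7=s'+A'.
\]
These functions have independent differentials. Clearly $\sum_\alpha du_\alpha\wedge dB_3^\alpha=0$, and
\[
\sum_\alpha du_\alpha\wedge d(B_1^\alpha+iB_2^\alpha)=dz\wedge ds+dw\wedge ds'+dp_1\wedge dh+d(s+A)\wedge dz+d(s'+A')\wedge dw=0 .
\]
By Lemma~\ref{family} the system is variational near every point. Hence it is variational to all orders for every smooth $h$.

Now take $h$ from Lemma~\ref{lewy}, and suppose that there is a representation (\ref{forced}) on an open set. Fix the position, and work in a box of velocities on which the functions $c_j=\dot\xi_j^2$ do not vanish. We identify $\dV$ with the differential in this fibre. Put $u_\alpha=\partial L/\partial\dot y_\alpha$. By Lemmas~\ref{basic} and~\ref{family}, the 3-form
\begin{equation}
\sum_{\alpha,j}c_j\,du_\alpha\wedge d\dot\xi_j\wedge dB_j^\alpha \label{const}
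\end{equation}
has constant coefficients.

Write $\beta_j(\gamma)=\gamma\cdot dB_j$. The definition of the $B_j$ shows that
\begin{gather}
\beta_1(\gamma)(\partial_4)=\beta_2(\gamma)(\partial_5)=\beta_3(\gamma)(\partial_1)=\gamma_1, \label{read}\\
\big(\beta_1(\gamma)+i\beta_2(\gamma)\big)(Z)=0\quad\text{if }\gamma_1=0. \label{kill}
\end{gather}
We will also use the fact that a function vanishes if its products with $c_1$ and $c_2$ are both constant. Our aim is to show that $u_1$ depends on $p_1$ only.

First take $\gamma=\partial u/\partial\dot y_\alpha$, where $u=(u_1,\dots,u_7)$. The $d\dot y_\alpha\wedge d\dot\xi_j$ terms of (\ref{const}) show that each $c_j\beta_j(\gamma)$ is constant. By (\ref{read}), $\gamma_1=0$. So $u_1$ is independent of $\dot y$.

Next put $\gamma^j=\partial u/\partial\dot\xi_j$. The $d\dot\xi_3\wedge d\dot\xi_j$ terms give
\[
c_j\beta_j(\gamma^3)=c_3\gamma^j_1\,dp_1+\rho_j\qquad(j=1,2),
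\]
with constant covectors $\rho_j$. By (\ref{read}), $\gamma^3_1=0$. So $u_1$, and with it $\gamma^1_1$ and $\gamma^2_1$, is independent of $\dot\xi_3$. By (\ref{kill}),
\[
\frac1{c_1}\big(\tfrac12c_3\gamma^1_1+\rho_1(Z)\big)+\frac i{c_2}\big(\tfrac12c_3\gamma^2_1+\rho_2(Z)\big)=0 .
\]
Differentiate with respect to $\dot\xi_3$. Since $\gamma^1_1$ and $\gamma^2_1$ are real, both vanish. Thus $u_1$ depends on $p$ only.

The remaining terms of (\ref{const}) say that, for each $j$, the 2-form $c_j\sum_\alpha d_pu_\alpha\wedge dB_j^\alpha$ is constant, where $d_p$ is the differential in $p$. For $j=3$ this form is $c_3\,du_1\wedge dp_1$, so it is zero. Hence $du_1=\kappa(p_1)\,dp_1$, and $\kappa$ is nowhere zero because $g$ is non-singular.

Finally, combine $j=1$ and $j=2$, and freeze all velocities except $p_1,p_2,p_3$. We find that
\[
\kappa\,dp_1\wedge dh+d(u_4+iu_5)\wedge dz+d(u_6+iu_7)\wedge dw
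\]
is a constant complex 2-form. It therefore equals $d\lambda$ for a 1-form $\lambda$ with linear coefficients, and
\[
(u_4+iu_5)\,dz+(u_6+iu_7)\,dw-\kappa h\,dp_1=\lambda+d\phi
\]
for some function $\phi$. Evaluating on $Z$ and applying $\partial_3^3$ gives $Z(\partial_3^3\phi)=-\frac12\kappa\,\partial_3^3h$. Lemma~\ref{lewy} forces $\kappa=0$, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{free} and~\ref{three} show that local dissipativity of smooth systems is determined by the Taylor series of the $f^i$ precisely when $n\le2$. For $n\ge3$, therefore, the multiplier in \cite[Theorem 3]{MSC} cannot be replaced by any conditions, finite or infinite in number, on the jets of the system at individual points. Theorems~\ref{six} and~\ref{seventeen} show that in higher dimensions it does not help to discard a nowhere dense set of singular points. In particular, a Douglas-type solution of the classical inverse problem for all $n$, by differential conditions on the $f^i$, cannot be valid for all smooth systems.

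The counterexamples remain counterexamples if $L$, $D$ and $\omega$ may depend on time. Indeed, freezing $t$ in such a representation gives an autonomous one, with $D$ replaced by $D-\partial L/\partial t$.

Some questions are left open. We do not know whether a system as in Theorem~\ref{six} exists for $n=3$, $4$ or $5$, and we have no reason to think that the number $17$ in Theorem~\ref{seventeen} is the smallest possible. Also, the proof of Lemma~\ref{bound} gives no value for $N(n)$, so it remains to find an explicit form of the criterion of Theorem~\ref{analytic}, even for $n=3$.

\end{document}
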